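\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prp}{Proposition}[section]
\newtheorem{thm}[prp]{Theorem}
\newtheorem{lem}[prp]{Lemma}
\newtheorem{cor}[prp]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[prp]{Definition}
\newtheorem{rem}[prp]{Remark}
\newtheorem{exm}[prp]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Hq}{{\mathbb H}}
\newcommand{\Oc}{{\mathbb O}}
\newcommand{\FP}{{\mathbb F}P^2}
\newcommand{\FPb}{\overline{{\mathbb F}P}{}^2}
\newcommand{\CP}{{\mathbb C}P^2}
\newcommand{\CPb}{\overline{{\mathbb C}P}{}^2}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cs}{\mathbin{\#}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}

\title{Blow-ups and tight embeddings of \\ highly connected manifolds}
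\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study smooth tight embeddings of $(d-1)$-connected manifolds of dimension
$2d$ for $d=2,4,8$. We prove that every connected sum of complex,
quaternionic or octonionic projective planes in which both orientations occur
has a tight embedding into $\R^{3d+1}$. This solves the existence problem for
indefinite intersection forms: such a form belongs to a smooth tight
submanifold if and only if it is odd or has signature zero. The proof uses an
explicit model of the blow-up on which all non-degenerate critical points of
height functions have the middle index. We also determine which simply
connected $4$-manifolds embed tightly after stabilization, and we give examples
among complex algebraic surfaces.
\end{abstract}

\section{Introduction}

Tight submanifolds lie at the meeting point of convex geometry, Morse theory
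and the theory of curvature integrals. They have been studied since the work of
Chern-Lashof \cite{C-L} and Kuiper \cite{Kuiper-1}, but even for manifolds with
very simple topology it is often unknown whether a tight embedding exists. Let
$f \colon M \longrightarrow \R^N$ be a smooth immersion of a closed connected
manifold. By the Morse inequalities, every non-degenerate height function on
$M$ has at least
\begin{equation}
\beta(M):=\sum_{j} \dim H_j(M;\Z_2)
\end{equation}
critical points. The immersion is called tight if equality always holds.
Equivalently, its total absolute curvature attains the lower bound of
Chern-Lashof. Tight spheres are convex hypersurfaces. The next case is that of
highly connected manifolds, i.e.\ closed $(d-1)$-connected manifolds of
dimension $2d$, and it was taken up by Kuiper \cite{Kuiper-1}, \cite{Kuiper-2}
and Thorbergsson \cite{Thorbergsson}. For even $d$ the basic invariant of such
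a manifold is its intersection form $Q_M$ on $H_d(M;\Z)$, and one asks which
forms occur.

Two families of examples are classical. Connected sums of copies of
$S^d \times S^d$ are tight hypersurfaces (see Hebda \cite{Hebda}), and their
forms are even. The projective planes $\FP$ over $\F=\C,\Hq,\Oc$, where
$d=\dim_{\R}\F=2,4,8$, have tight standard embeddings into $\R^{3d+2}$ (see Tai
\cite{Tai}). These can be projected to tight embeddings into $\R^{3d+1}$, and
their forms are odd of rank one. In the opposite direction, Thorbergsson found
strong restrictions on the codimension and on the topology. One of them is the
following.

\begin{thm}[\cite{Thorbergsson}]\label{THM-T}
If a highly connected manifold $M$ has a substantial tight immersion of
codimension at least $3$, then $Q_M$ is odd.
\end{thm}

However, as far as we know, the three projective planes have remained the only
highly connected manifolds with odd form for which a smooth tight immersion was
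known. Even the case of $\CP \cs \CPb$ was open (we refer to Banchoff-K\"uhnel
\cite{B-K} and K\"uhnel \cite{Kuhnel} for accounts of the problem). The
difficulty is that tightness does not survive the usual connected sum. A height
function on a highly connected tight manifold has only one maximum and one
minimum, and all its other critical points have index $d$. A new summand must
respect this condition for all height functions at once.

In this paper, we show that a projective plane can be inserted at any point
where the second fundamental form is a Hopf map. From now on let
$d \in \{2,4,8\}$ and let $\F$ be the corresponding division algebra. We orient
$\FP$ so that its form is $(+1)$ and write $\FPb$ for the opposite orientation.
Our main result is as follows.

\begin{thm}\label{THM-A}
For any integers $p,q \geq 1$, the connected sum
\begin{equation}
M_{p,q}:=p\,\FP \cs q\,\FPb
\end{equation}
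has a smooth substantial tight embedding into $\R^{3d+1}$.
\end{thm}

The dimension $3d+1$ is the smallest possible (see Remark \ref{rem:codim}).
Combining Theorems \ref{THM-T} and \ref{THM-A}, we obtain a complete answer for
indefinite forms.

\begin{thm}\label{THM-B}
For an indefinite unimodular symmetric bilinear form $Q$ over $\Z$, the
following conditions are equivalent.
\begin{enumerate}
\item[{\rm (i)}] $Q$ is the intersection form of a highly connected
$2d$-manifold which has a smooth tight embedding into some Euclidean space.
\item[{\rm (ii)}] $Q$ is odd, or the signature of $Q$ is zero.
\end{enumerate}
\end{thm}

The closest earlier result is due to K\"uhnel \cite{Kuhnel}. He showed that
most simply connected PL $4$-manifolds with indefinite form are homeomorphic to
tight \emph{polyhedra}, with no restriction on the codimension. Polyhedral
examples do not yield smooth ones in general, since the smooth category has
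additional obstructions such as Theorem \ref{THM-T}. Our embeddings are smooth,
their codimension does not depend on $p$ and $q$, and they also exist in
dimensions $8$ and $16$. For tight analytic immersions of codimension two and
for the extremal codimension $d+2$, see Niebergall \cite{Niebergall} and
Niebergall-Thorbergsson \cite{N-T} respectively.

Let us explain the proof of Theorem \ref{THM-A}. Let
$h \colon \R^{2d} \longrightarrow \R^{d+1}$ be the quadratic Hopf map. For $c>0$
the closure $X_c$ of the graph of
\begin{equation}
w \longmapsto h(w)+c\,\frac{h(w)}{|w|^2} \qquad (w \neq 0)
\end{equation}
is a smooth submanifold of $\R^{3d+1}$, diffeomorphic to the blow-up of $\F^2$
at the origin. In Section \ref{sec:4} we prove that every non-degenerate
critical point of a height function on $X_c$ has index $d$. Away from the
origin $X_c$ converges to the graph of $h$ as $c \to 0$, so it can be glued into
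a tight submanifold. This operation first produces only the summands $\FPb$.
The second observation is that the second fundamental form of $X_c$ on the
exceptional sphere is again a Hopf map, but with the \emph{opposite}
orientation. A blow-up there produces a summand $\FP$. See Section \ref{sec:5}
for the details.

The idea of enlarging a tight manifold by pieces which carry only critical
points of the middle index goes back to the handle constructions of Kuiper and
Hebda (see \cite{B-K}, \cite{Hebda}). The model $X_c$ is modelled on a known
minimal surface: for $\F=\R$ the same formula gives, up to a linear map, the
complete minimal M\"obius band in $\R^4$ which appears in Fraser-Schoen
\cite{F-S}. For $\F=\C$, submanifolds of $\R^7$ with the same symmetry and a
different profile curve occur in Harvey-Lawson \cite{H-L}.

In dimension four our results take the following form. In Section \ref{sec:7}
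we apply it to algebraic surfaces.

\begin{thm}\label{THM-C}
Let $M$ be a closed simply connected smooth $4$-manifold, and consider the
condition
\begin{equation}\label{eq:cond}
\text{$M$ is not spin, or the signature of $M$ is zero.}
\end{equation}
\begin{enumerate}
\item[{\rm (i)}] If $Q_M$ is indefinite, then $M$ is homeomorphic to a smooth
tight submanifold of a Euclidean space if and only if \eqref{eq:cond} holds.
\item[{\rm (ii)}] For arbitrary $Q_M$, the smooth manifold
$M \cs k(S^2 \times S^2)$ has a smooth tight embedding for all large $k$ if
\eqref{eq:cond} holds, and for no $k \geq 0$ otherwise.
\end{enumerate}
\end{thm}

Note that we do not decide whether a definite form of rank at least two, such
as that of $\CP \cs \CP$, can occur without stabilization.

\section{Preliminary notions and results}\label{sec:2}

For the general theory of tight immersions we refer to \cite{C-R} and
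\cite{B-K}. All manifolds and maps are of class $C^{\infty}$. Let
$f \colon M \longrightarrow \R^N$ be an immersion of a closed connected
manifold. For a linear form $\xi$ on $\R^N$ we call $\xi_f:=\xi \circ f$ a height
function. The forms $\xi$ for which $\xi_f$ is a Morse function make up an open
dense set. On this set the number of critical points of each index is locally
constant.

\begin{dfn}\label{dfn:tight}
We say that $f$ is tight if every height function which is a Morse function has
exactly $\beta(M)$ critical points. We say that $f$ is substantial if $f(M)$ lies
in no affine hyperplane.
\end{dfn}

It suffices to check tightness for a dense set of forms $\xi$. Both notions are
invariant under affine changes of coordinates in $\R^N$. We need the following
standard consequence of tightness.

\begin{prp}[\cite{Kuiper-1}]\label{prp:inj}
Assume that $f$ is tight. Let $s$ be a regular value of a height function
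$\xi_f$ and set $A=\{\xi_f \geq s\}$. Then
$H_*(A;\Z_2) \longrightarrow H_*(M;\Z_2)$ is injective.
\end{prp}

\begin{proof}
A small change of $\xi$ moves $A$ by an isotopy, so we may assume that $\xi_f$ is
a Morse function. The Morse inequalities then give
\begin{equation}
\dim H_*(A;\Z_2)+\dim H_*(M,A;\Z_2) \leq \beta(M).
\end{equation}
Hence all connecting maps in the exact sequence of the pair $(M,A)$ vanish.
\end{proof}

A highly connected $2d$-manifold $M$ is orientable. Its integral homology is
free and concentrated in the degrees $0$, $d$ and $2d$. This leads to a simple
criterion.

\begin{lem}\label{lem:crit}
Let $f$ be an immersion of a closed connected $2d$-manifold $M$. Then the
following conditions are equivalent.
\begin{enumerate}
\item[{\rm (i)}] $M$ is highly connected and $f$ is tight.
\item[{\rm (ii)}] For a dense set of forms $\xi$, the function $\xi_f$ is a Morse
function with one critical point of index $0$, one of index $2d$, and all others
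of index $d$.
\end{enumerate}
In this case every height function which is a Morse function has the form
described in {\rm (ii)}.
\end{lem}

\begin{proof}
Under (i), the Morse inequalities are equalities in each degree for every Morse
height function. This gives (ii) and the last assertion. Under (ii), each of the
functions $\xi_f$ yields a CW model of $M$ with one cell for each critical point.
The cells have dimensions $0$, $d$ and $2d$. Since $d \geq 2$, the manifold is
$(d-1)$-connected and the cellular differential vanishes. So there are exactly
$\beta(M)$ critical points.
\end{proof}

\begin{dfn}
We say that a $2d$-dimensional submanifold of $\R^N$ is saddle at a point $p$ if
every height function with a non-degenerate critical point at $p$ has index $d$
there.
\end{dfn}

We will verify this property by the following remark from linear algebra.

\begin{lem}\label{lem:lin}
Let $H$ be a non-degenerate quadratic form on $\R^{2d}$. Assume that $H \geq 0$
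on one $d$-dimensional subspace and $H \leq 0$ on another one. Then $H$ has index
$d$.
\end{lem}

\begin{proof}
A negative definite subspace meets the first subspace only in $0$, and a
positive definite subspace meets the second one only in $0$. So the numbers of
negative and of positive squares are both at most $d$.
\end{proof}

Next we recall the Hopf maps. Set $V=\F^2$ and $U=\R \oplus \F$, with their
standard inner products, and define
\begin{equation}
h \colon V \longrightarrow U, \qquad
h(w_1,w_2)=\bigl(|w_1|^2-|w_2|^2,\ 2w_1\overline{w}_2\bigr).
\end{equation}
Then $|h(w)|=|w|^2$. For $b=(t,y) \in U$ let $P_b$ be the symmetric endomorphism
of $V$ such that $\ip{P_bw}{w}=\ip{b}{h(w)}$. Explicitly,
\begin{equation}\label{eq:Pb}
P_b(w_1,w_2)=(tw_1+yw_2,\ \overline{y}w_1-tw_2).
\end{equation}
The identity $y(\overline{y}x)=|y|^2x$ holds also for octonions. Hence
\begin{equation}\label{eq:cliff}
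P_b^2=|b|^2, \qquad P_bP_{b'}+P_{b'}P_b=2\ip{b}{b'}, \qquad \tr P_b=0.
\end{equation}
Let $S \simeq S^d$ be the unit sphere of $U$, and for $u \in S$ set
$E_u=\Ker(P_u-1)$. Then $\dim E_u=d$ and we have an orthogonal decomposition
$V=E_u \oplus E_{-u}$. If $v \perp u$, then $P_v$ maps $E_{\pm u}$ to
$E_{\mp u}$. The Cauchy-Schwarz inequality shows that
\begin{equation}\label{eq:fibre}
w \in E_u \ \Longleftrightarrow \ h(w)=|w|^2u .
\end{equation}
The subspaces $E_u$ are the $\F$-lines through the origin of $V$. They form a
vector bundle
\begin{equation}
L:=\{(u,w) \in S \times V \ | \ w \in E_u\}
\end{equation}
over $S$, and we identify $S$ with its zero-section. By \eqref{eq:fibre} the
blow-down map $(u,w) \longmapsto w$ is a diffeomorphism from $L \setminus S$ onto
$V \setminus \{0\}$. The projective plane $\FP$ is obtained by gluing the affine
plane $V$ to $L$ by the inversion
\begin{equation}\label{eq:glue}
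V \setminus \{0\} \ni w \longmapsto
\Bigl(\frac{h(w)}{|w|^2},\frac{w}{|w|^2}\Bigr) \in L \setminus S .
\end{equation}
In this description $S$ is the line at infinity, and it generates
$H_d(\FP;\Z) \simeq \Z$.

\section{Some properties of Hopf points}\label{sec:3}

In this section, we introduce the points at which our blow-ups will take place
and attach a sign to each of them.

\begin{dfn}
Let $T$ and $N$ be real vector spaces. We say that a quadratic map
$q \colon T \longrightarrow N$ is of Hopf type if $q=B \circ h \circ A^{-1}$ for
some linear isomorphisms $A \colon V \longrightarrow T$ and
$B \colon U \longrightarrow N$. The inverse images under $q$ of the closed rays
issuing from $0 \in N$ are called the fibers of $q$.
\end{dfn}

By \eqref{eq:fibre} the fibers are the $d$-dimensional subspaces $A(E_u)$, and
any two distinct ones are complementary. As $S$ is simply connected, we can
orient them continuously in $u$. Now assume that $T$ is oriented. Then two
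distinct fibers have an intersection number $\pm 1$. It does not depend on the
pair, because the space of pairs of distinct points of $S$ is connected. It does
not change if we reverse the orientations of all the fibers. We denote it by
$\e(q)$.

\begin{dfn}
Let $M \subset \R^{3d+1}$ be an oriented submanifold of dimension $2d$. We call
$p \in M$ a Hopf point if the second fundamental form
\begin{equation}
q_p \colon T_pM \longrightarrow \R^{3d+1}/T_pM
\end{equation}
is of Hopf type. Its sign is $\e(p):=\e(q_p)$.
\end{dfn}

Thus $p$ is a Hopf point if and only if there are affine coordinates
$(w,y) \in V \oplus U$ centered at $p$ in which $M$ is locally a graph
\begin{equation}\label{eq:normal}
y=h(w)+R(w), \qquad R(w)=O(|w|^3).
\end{equation}
A submanifold with a Hopf point is substantial, since the values of $h$ span $U$.
All points of the graph of $h$ itself are Hopf points of the same sign, since the
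second derivative of $h$ is constant.

\begin{lem}\label{lem:sign}
Fix an orientation of $V$ and set $\e=\e(h)$.
\begin{enumerate}
\item[{\rm (i)}] If $\FP$ is oriented by $V$, its intersection form is $(\e)$.
\item[{\rm (ii)}] If $L$ is oriented so that the blow-down map preserves the
orientation on $L \setminus S$, then $S \cdot S=-\e$.
\end{enumerate}
\end{lem}

\begin{proof}
The closure of $E_u$ in $\FP$ is a sphere which meets $S$ transversally in one
point, so it generates $H_d(\FP;\Z)$. These spheres form a continuous family, and
two distinct ones meet only at $0 \in V$, with intersection number $\e$. This
proves (i). In particular $S \cdot S=\e$ in $\FP$. The inversion
$w \longmapsto w/|w|^2$ reverses the orientation of $V$. So the orientation of
$L$ in (ii) is opposite to the one induced from $\FP$.
\end{proof}

For a function $g$ with values in $U$, let $\|D^2g(w)\|$ be the maximum, over the
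unit vectors $b \in U$, of the operator norm of the Hessian of $\ip{b}{g}$ at
$w$.

\begin{lem}\label{lem:graph}
Let $g$ be a function from an open subset of $V$ to $U$. If
$\|D^2(g-h)(w)\|<2$, then the graph of $g$ is saddle at $(w,g(w))$.
\end{lem}

\begin{proof}
A height function on the graph has the form $\ip{a}{w}+\ip{b}{g(w)}$. If it has a
non-degenerate critical point, then $b \neq 0$, and we may assume that $|b|=1$.
Its Hessian differs from $2P_b$ by an operator of norm less than $2$. So it is
positive definite on $E_b$ and negative definite on $E_{-b}$.
\end{proof}

Our construction starts from the following well-known projection of the standard
embedding of $\FP$ (see \cite{Kuiper-1}, \cite{Tai}). We include a proof of the
properties that we use.

\begin{prp}\label{prp:plane}
Define $f \colon \FP \longrightarrow V \oplus U$ by
\begin{equation}
f(w)=\frac{(w,h(w))}{1+|w|^2} \quad \text{on $V$}, \qquad
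f(u,w')=\frac{(w',u)}{1+|w'|^2} \quad \text{on $L$}.
\end{equation}
Then $f$ is a tight embedding, and $f(0)$ is a Hopf point of sign $+1$.
\end{prp}

\begin{proof}
The two formulas agree under \eqref{eq:glue}. Write $f=(x,y)$. On $L$ we have
$y \neq 0$, $u=y/|y|$ and $w'=x/|y|$. So $f|_L$ is an injective immersion whose
image avoids $f(0)=0$. Near $0 \in V$ we have $x=w+O(|w|^3)$ and
$y=h(w)+O(|w|^4)$. Hence $f$ is an embedding and $f(0)$ is a Hopf point. Its sign
is $+1$ by Lemma \ref{lem:sign} (i).

Consider a height function $\varphi=\ip{a}{x}+\ip{b}{y}$ with $b=\lambda u$, where
$\lambda>0$ and $u \in S$. Write $a=a_++a_-$ with $a_{\pm} \in E_{\pm u}$, and
assume that $a_+ \neq 0$ and $a_- \neq 0$. These conditions define an open dense
set of pairs $(a,b)$. A critical point $(u',0) \in S$ would satisfy $u'=\pm u$ and
$a \perp E_{u'}$, which is impossible. Let $w=w_++w_- \in V$ be a critical point
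with critical value $t$. Then
\begin{equation}\label{eq:critplane}
\ip{a}{w}+\ip{P_bw}{w}=t(1+|w|^2), \qquad a+2P_bw=2tw.
\end{equation}
The second equation says that $a_{\pm}=2(t \mp \lambda)w_{\pm}$. So
$t \neq \pm\lambda$, and $t$ determines $w$. The two equations together give
$\ip{a}{w}=2t$, that is,
\begin{equation}
\frac{|a_+|^2}{t-\lambda}+\frac{|a_-|^2}{t+\lambda}=4t .
\end{equation}
This equation has at most three solutions. Since $\beta(\FP)=3$, the embedding is
tight.
\end{proof}

\section{Morse indices on the blow-up model}\label{sec:4}

In this section, we construct the local model and compute its Hessians. For
$c>0$ define
\begin{equation}
\iota_c \colon L \longrightarrow V \oplus U, \qquad
\iota_c(u,w)=(w,\ h(w)+cu).
\end{equation}
This map is the inclusion $L \subset U \times V$ followed by a diffeomorphism onto
$V \oplus U$. So it is a closed embedding. We denote its image by $X_c$. By
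\eqref{eq:fibre}, $X_c$ is the union of the sphere $\{0\} \times cS$ and of the
graph of $h(w)+c\,h(w)/|w|^2$ over $V \setminus \{0\}$.

We first introduce a chart of $L$ adapted to a given point $u \in S$. For
$v \in u^{\perp} \subset U$ set
\begin{equation}
\sigma(v)=\frac{(1-|v|^2)u+2v}{1+|v|^2} \in S .
\end{equation}
This is the stereographic parametrization of $S \setminus \{-u\}$. Let
$z \in E_u$ and $b \in U$. By \eqref{eq:cliff} and \eqref{eq:fibre} we have
\begin{gather}
\ip{P_bz}{z}=\ip{b}{u}|z|^2, \qquad \ip{P_bz}{P_vz}=\ip{b}{v}|z|^2, \\
\ip{P_bP_vz}{P_vz}=-|v|^2\ip{b}{u}|z|^2 .
\end{gather}
The last identity holds because $P_vz$ lies in $E_{-u}$ and has norm $|v||z|$. It
follows that
\begin{equation}
h(z+P_vz)=|z|^2\bigl((1-|v|^2)u+2v\bigr), \qquad |z+P_vz|^2=(1+|v|^2)|z|^2 .
\end{equation}
Hence $z \longmapsto z+P_vz$ is an isomorphism from $E_u$ onto $E_{\sigma(v)}$.
Thus
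\begin{equation}
\kappa \colon E_u \times u^{\perp} \longrightarrow L, \qquad
\kappa(z,v)=(\sigma(v),\ z+P_vz)
\end{equation}
is a chart of $L$ over $S \setminus \{-u\}$, and
\begin{equation}\label{eq:chart}
\iota_c(\kappa(z,v))=\Bigl(z+P_vz,\ \
|z|^2\bigl((1-|v|^2)u+2v\bigr)+c\,\sigma(v)\Bigr).
\end{equation}

\begin{thm}\label{thm:saddle}
The submanifold $X_c$ is saddle at each of its points.
\end{thm}

\begin{proof}
Take a point $(u,z_0) \in L$ and use the chart $\kappa$ adapted to $u$, in which
this point is $(z_0,0)$. Let $\varphi(z,v)$ be the inner product of
\eqref{eq:chart} with a vector $(a,b) \in V \oplus U$, and set
$\lambda=\ip{b}{u}$. Then
\begin{equation}
\varphi(z,0)=\ip{a}{z}+\lambda|z|^2+c\lambda .
\end{equation}
In $\varphi(z_0,v)$, the terms $\ip{a}{P_vz_0}$ and those containing $\ip{b}{v}$
are odd in $v$. So the part of $\varphi(z_0,v)$ which is even in $v$ equals
\begin{equation}
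\ip{a}{z_0}+\lambda|z_0|^2(1-|v|^2)+c\lambda\,\frac{1-|v|^2}{1+|v|^2}.
\end{equation}
Therefore the Hessian $H$ of $\varphi$ at $(z_0,0)$ satisfies
\begin{equation}
H(\dot z,0)=2\lambda\,|\dot z|^2, \qquad
H(0,\dot v)=-2\lambda\,(|z_0|^2+2c)\,|\dot v|^2
\end{equation}
for $\dot z \in E_u$ and $\dot v \in u^{\perp}$. Whatever the value of $\lambda$
is, $H$ is non-negative on one of these two $d$-dimensional subspaces and
non-positive on the other. If $(z_0,0)$ is a non-degenerate critical point, it has
index $d$ by Lemma \ref{lem:lin}.
\end{proof}

The next result is the reason why both orientations can occur in Theorem
\ref{THM-A}.

\begin{prp}\label{prp:flip}
Let $u=(1,0) \in S$. Then $p=\iota_c(u,0)$ is a Hopf point of $X_c$. For either
orientation of $X_c \simeq L$ we have $\e(p)=S \cdot S$.
\end{prp}

\begin{proof}
We have $\sigma(v)=u+2v-2|v|^2u+O(|v|^3)$. So the Taylor expansion of
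\eqref{eq:chart} at $(z,v)=(0,0)$ is
\begin{equation}
(0,cu)+(z,\ 2cv)+\bigl(P_vz,\ (|z|^2-2c|v|^2)u\bigr)+O\bigl((|z|+|v|)^3\bigr).
\end{equation}
The tangent space at $p$ is $E_u \oplus u^{\perp}$, and the quadratic term takes
its values in the complement $E_{-u} \oplus \R u$. Hence, up to a constant factor,
the second fundamental form is
\begin{equation}
q(z,v)=\bigl(P_vz,\ |z|^2-2c|v|^2\bigr) \in E_{-u} \oplus \R .
\end{equation}
By \eqref{eq:Pb} we can write $z=(x,0)$ and $v=(0,y)$ with $x,y \in \F$, and then
$P_vz=(0,\overline{y}x)$. Put $w_1=\overline{x}$ and
$w_2=\sqrt{2c}\,\overline{y}$. Then
\begin{equation}
|z|^2-2c|v|^2=|w_1|^2-|w_2|^2, \qquad
\sqrt{2c}\ \overline{\overline{y}x}=w_1\overline{w}_2 .
\end{equation}
This shows that $q$ is of Hopf type.

Let us compute its sign. For $e \in E_{-u}$, let $s_e$ be the section of $L$ whose
value at $u' \in S$ is the orthogonal projection of $e$ to $E_{u'}$. If $e \neq 0$,
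it vanishes at $u'$ exactly when $e \in E_{-u'}$, i.e.\ only at $u'=u$. Since
$\ip{e}{z+P_vz}=\ip{P_ve}{z}$, the image of $s_e$ is given in the chart $\kappa$ by
the equation $z=P_ve/(1+|v|^2)$. Its tangent space at $(0,0)$ is
\begin{equation}
T_e=\{(P_ve,v) \ | \ v \in u^{\perp}\}.
\end{equation}
By \eqref{eq:cliff} we have
\begin{equation}
q(P_ve,v)=|v|^2\bigl(e,\ |e|^2-2c\bigr).
\end{equation}
So $q$ maps the $d$-dimensional subspace $T_e$ into a single ray, and $T_e$ is a
fiber of $q$. These fibers depend continuously on $e$, and $T_0$ is the tangent
space of $S$. Orient them by the projection to $u^{\perp}$. For $e \neq 0$ the
image of $s_e$ is homologous to $S$, and it meets $S$ transversally in the single
point $(u,0)$. Therefore $S \cdot S$ is the intersection number of $T_0$ and
$T_e$, which is $\e(q)$.
\end{proof}

\section{Blow-ups and tight embeddings}\label{sec:5}

In this section, we glue the model $X_c$ into a tight submanifold and prove
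Theorem \ref{THM-A}.

\begin{thm}\label{thm:blowup}
Let $M \subset \R^{3d+1}$ be an oriented highly connected tight submanifold of
dimension $2d$. Let $p \in M$ be a Hopf point of sign $\e$, and $W$ a neighborhood
of $p$ in $\R^{3d+1}$. Then there exists an oriented highly connected tight
submanifold $M' \subset \R^{3d+1}$ with the following properties.
\begin{enumerate}
\item[{\rm (i)}] $M'$ coincides with $M$ outside $W$ and has the same convex hull.
\item[{\rm (ii)}] As an oriented manifold, $M'$ is diffeomorphic to $M \cs \FPb$ if
$\e=+1$ and to $M \cs \FP$ if $\e=-1$.
\item[{\rm (iii)}] $M'$ has Hopf points of both signs.
\end{enumerate}
\end{thm}

\begin{proof}
Choose affine coordinates $(w,y)$ as in \eqref{eq:normal}, and orient $V$ by
identifying it with $T_pM$. Then $\e(h)=\e$. Since $M$ is compact and embedded,
there is a box
\begin{equation}
B=\{|w|<r,\ |y|<r'\} \subset W
\end{equation}
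such that $M \cap B$ is the graph of $h+R$ over $\{|w|<r\}$. Fix a smooth function
$\chi \colon [0,\infty) \longrightarrow [0,1]$ which equals $1$ on $[0,1]$ and $0$
on $[2,\infty)$. For a small $\delta$ with $0<7\delta<r$ put $c=\delta^3$, and for
$0<|w|<r$ define
\begin{equation}
g(w)=h(w)+\Bigl(1-\chi\Bigl(\frac{|w|}{3\delta}\Bigr)\Bigr)R(w)
+c\,\chi\Bigl(\frac{|w|}{\delta}\Bigr)\frac{h(w)}{|w|^2}.
\end{equation}
Then we have
\begin{equation}\label{eq:cases}
g(w)=\begin{cases}
h(w)+c\,h(w)/|w|^2 & (0<|w| \leq \delta), \\
h(w) & (2\delta \leq |w| \leq 3\delta), \\
h(w)+R(w) & (6\delta \leq |w|<r).
\end{cases}
\end{equation}
Moreover $g=O(\delta^2)$ for $|w| \leq 7\delta$. So, if $\delta$ is small, the graph
of $g$ and the sphere $\{0\} \times cS$ lie in $B$. Let $M'$ be the union of these
two sets and of $M \setminus B$. In $B \cap \{|w|<\delta\}$ it coincides with
$X_c$. Hence $M'$ is a closed connected embedded submanifold. We orient it
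compatibly with $M \setminus \{p\}$.

Abstractly, $M'$ is obtained by gluing $L_{\delta}=\{(u,w) \in L \ | \ |w|<\delta\}$
to $M \setminus \{p\}$ along the blow-down map. By \eqref{eq:glue}, $L_{\delta}$ is
the complement of a closed coordinate ball in $\FP$, and the gluing map is the
inversion between the coordinate charts of $M$ and $\FP$. Thus $M'$ is the connected
sum of $M$ and a projective plane. By Lemma \ref{lem:sign} (ii) the line $S$ of this
plane has self-intersection number $-\e$ in $M'$. This proves (ii).

By \eqref{eq:cases}, the points of $M' \cap B$ with $2\delta<|w|<3\delta$ are Hopf
points of sign $\e$. By Proposition \ref{prp:flip}, the sphere $\{0\} \times cS$
contains a Hopf point of sign $S \cdot S=-\e$. This proves (iii).

It remains to show that $M'$ is tight. The $k$-th derivatives of $R$ are
$O(|w|^{3-k})$ for $k \leq 2$, and $h(w)/|w|^2$ is homogeneous of degree zero. So
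there is a constant $C$, independent of $\delta$, such that
\begin{align}
\|D^2R(w)\| &\leq C\delta && (|w| \leq 7\delta), \\
\|D^2(g-h)(w)\| &\leq C(\delta+c\,\delta^{-2})=2C\delta
&& (\delta \leq |w| \leq 7\delta).
\end{align}
Take $\delta$ so small that $C\delta<1$, and set $B'=B \cap \{|w|<7\delta\}$. By
Lemma \ref{lem:graph} and Theorem \ref{thm:saddle}, both $M$ and $M'$ are saddle at
all their points in $B'$. They coincide in a neighborhood of the complement of $B'$.

Now let $\xi$ be a linear form which is a Morse function on both $M$ and $M'$. Such
forms are dense. The critical points of $\xi|_M$ and $\xi|_{M'}$ in $B'$ have index
$d$, and their other critical points are the same and have the same indices. By Lemma
\ref{lem:crit} applied to $M$, the function $\xi|_{M'}$ has one critical point of
index $0$, one of index $2d$, and all others of index $d$. Applying the lemma to $M'$,
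we find that $M'$ is highly connected and tight. We also see that $\xi$ has the same
maximum on $M$ and on $M'$. By continuity this holds for every $\xi$, so the convex
hulls agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM-A}]
By Proposition \ref{prp:plane}, $\FP$ has a tight embedding into $\R^{3d+1}$ with a
Hopf point of sign $+1$. Theorem \ref{thm:blowup} turns it into a tight embedding of
$M_{1,1}$ with Hopf points of both signs. Suppose that we have such an embedding of
$M_{p,q}$. A blow-up at a Hopf point of sign $+1$ gives one of $M_{p,q+1}$, and a
blow-up at a Hopf point of sign $-1$ gives one of $M_{p+1,q}$. In both cases there are
again Hopf points of both signs. By induction we reach all $p,q \geq 1$. The embeddings
are substantial because they have Hopf points.
\end{proof}

By Theorem \ref{thm:blowup} (i), the construction gives slightly more.

\begin{cor}
The embeddings in Theorem \ref{THM-A} can be chosen so that they all have the same
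convex hull as the projective plane of Proposition \ref{prp:plane}, and agree with it
outside an arbitrarily small ball.
\end{cor}

\begin{proof}
The Hopf points constructed in the proof of Theorem \ref{thm:blowup} lie in $W$. So
all the blow-ups can be made inside one given open ball around $f(0)$.
\end{proof}

\begin{rem}\label{rem:codim}
A highly connected $2d$-manifold $M$ with odd form has no smooth embedding into
$\R^{3d}$, tight or not. Indeed, $M$ has no cohomology in the degrees $1,\dots,d-1$.
So the $d$-th Stiefel-Whitney class of the normal bundle equals the $d$-th Wu class of
$M$, and this class is non-zero because $Q_M$ is odd. On the other hand, the top
Stiefel-Whitney class of the normal bundle of an embedding vanishes (see
\cite[\S 11]{M-S}).
\end{rem}

\section{Intersection forms of tight submanifolds}\label{sec:6}

In this section, we treat even forms and prove Theorems \ref{THM-B} and \ref{THM-C}.
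To keep the paper self-contained, we begin with a short proof of Thorbergsson's Theorem
\ref{THM-T}. Its first half is Kuiper's analysis of the Hessians at an extreme point
(see \cite{Kuiper-1}).

\begin{proof}[Proof of Theorem \ref{THM-T}]
Let $f \colon M \longrightarrow \R^{2d+l}$ be substantial and tight, with $l \geq 3$.
Choose a Morse height function $(\xi_0)_f$ and let $p$ be its maximum point. We may
assume that $f(p)=0$. Let $\mathcal{N}$ be the $l$-dimensional space of linear forms
which vanish on $df(T_pM)$. For $\eta \in \mathcal{N}$ let $A_{\eta}$ be the Hessian of
$\eta_f$ at $p$. We choose the inner product on $T_pM$ for which $A_{\xi_0}=-1$ and
regard each $A_{\eta}$ as a symmetric operator. We have the following three facts.
\begin{enumerate}
\item[(a)] If $A_{\eta}$ is negative definite, then $\eta_f<0$ on $M \setminus \{p\}$.
Indeed, take a closed ball $D$ around $p$ such that $\eta_f<0$ on $D \setminus \{p\}$,
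and a regular value $s<0$ larger than all the values of $\eta_f$ on $\partial D$. The
set $\{\eta_f \geq s\}$ is connected by Proposition \ref{prp:inj}, so it lies in $D$.
\item[(b)] If $A_{\eta}$ is non-degenerate, its index is $0$, $d$ or $2d$. Indeed, the
critical point persists when we perturb $\eta_f$ to a Morse height function, and Lemma
\ref{lem:crit} applies.
\item[(c)] If $A_{\eta}=0$, then $\eta=0$. Indeed, by (a) we have
$(\xi_0+t\eta)_f \leq 0$ for all $t \in \R$. So $\eta_f=0$, and $f$ is substantial.
\end{enumerate}
The space $\mathcal{N}_0=\{\eta \in \mathcal{N} \ | \ \tr A_{\eta}=0\}$ has dimension
$l-1 \geq 2$. By (c), the formula $\|\eta\|^2=\tr(A_{\eta}^2)/2d$ defines a Euclidean
norm on it. Let $0 \neq \eta \in \mathcal{N}_0$ and apply (b) to
$A_{\eta+t\xi_0}=A_{\eta}-t$ for varying $t$. We find that $A_{\eta}$ has exactly two
eigenvalues, each of multiplicity $d$. They are necessarily $\pm\|\eta\|$. For a unit
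vector $\eta$ set $T_{\eta}=\Ker(A_{\eta}-1)$. If $\eta \neq \eta'$, then
$A_{\eta}-A_{\eta'}=A_{\eta-\eta'}$ is invertible. So $T_{\eta}$ and $T_{\eta'}$ are
complementary.

Choose distinct unit vectors $\eta_1,\dots,\eta_m \in \mathcal{N}_0$, where $m$ exceeds
the number of elements of $H_d(M;\Z_2)$. Then choose $t>1$ such that
$t\|\eta_i+\eta_j\|<2$ for all $i \neq j$, and set $\zeta_i=(\xi_0+t\eta_i)_f$. The
Hessian of $\zeta_i$ is positive definite on $T_{\eta_i}$. So there is a small closed
$d$-disc $D_i$ centered at $p$ and tangent to $T_{\eta_i}$ such that $\zeta_i>0$ on
$D_i \setminus \{p\}$. Take a regular value $s_i>0$ of $\zeta_i$ smaller than all its
values on $\partial D_i$. The cycle $\partial D_i$ bounds in $M$. By Proposition
\ref{prp:inj} it bounds a mod $2$ chain $C_i$ in $\{\zeta_i \geq s_i\}$. The cycle
$Z_i=D_i+C_i$ is supported in $\{\zeta_i \geq 0\}$ and coincides with $D_i$ near $p$.

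For $i \neq j$ the Hessian $-2+tA_{\eta_i+\eta_j}$ of $\zeta_i+\zeta_j$ is negative
definite. By (a), the cycles $Z_i$ and $Z_j$ meet only at $p$, and they are transversal
there. Thus $Z_i \cdot Z_j=1$ modulo $2$. By the choice of $m$, two of these cycles
represent the same class $x \in H_d(M;\Z_2)$, and then $x \cdot x=1$. Since $x$ is the
reduction of an integral class, $Q_M$ is odd.
\end{proof}

\begin{cor}\label{cor:even}
Let $M$ be a highly connected $2d$-manifold with even intersection form. If $M$ has a
tight embedding, then its signature is zero.
\end{cor}

\begin{proof}
After restricting to the affine span, we may assume that the embedding is substantial.
By Theorem \ref{THM-T} its codimension is $1$ or $2$. The normal bundle is oriented, and
its Euler class vanishes because $M$ is embedded (see \cite[\S 11]{M-S}). So it is
trivial. Hence the Pontryagin classes of $M$ vanish, and Hirzebruch's signature theorem
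gives the assertion.
\end{proof}

Even forms of signature zero are covered by the following known result. Again we include
a construction.

\begin{prp}[cf.\ \cite{Hebda}]\label{prp:hebda}
For any $k \geq 1$, the connected sum of $k$ copies of $S^d \times S^d$ has a tight
embedding into $\R^{2d+1}$.
\end{prp}

\begin{proof}
Let $\mu \colon \R \longrightarrow [0,\infty)$ be a smooth convex function which vanishes
exactly on $(-\infty,0]$ and satisfies $\mu(1)=1$. Choose $k$ disjoint closed balls of
radius $2$ in $\{|y|<\rho\} \subset \R^{d+1}$, for a large $\rho$, and let
$y_1,\dots,y_k$ be their centers. For $(x,y) \in \R^d \times \R^{d+1}$ set
\begin{equation}
G_0=|x|^2+\mu(|y|-\rho), \qquad G=G_0+\sum_{j=1}^k\mu(2-|y-y_j|).
\end{equation}
Then $M=\{G=1\}$ is a smooth hypersurface. The domain $\{G \leq 1\}$ is the product of
the disc $D^d$ with a $(d+1)$-ball with $k$ holes, with the corners rounded. This is the
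boundary connected sum of $k$ copies of $S^d \times D^{d+1}$. So $M$ is the required
connected sum.

The Hessian of a height function at a critical point is a multiple of the restriction to
$TM$ of the Hessian of $G$. Consider a point of $M$ with $r:=|y-y_j|<2$, near which
$G=|x|^2+\mu(2-r)$. The $d$ directions tangent to the sphere $\{r={\rm const}\}$ in
$\R^{d+1}$ are tangent to $M$, and the Hessian of $G$ is negative definite on them. It is
non-negative on their orthogonal complement, which meets $TM$ in dimension $d$. By Lemma
\ref{lem:lin}, $M$ is saddle at this point. At all other points $M$ agrees to second
order with the convex hypersurface $\{G_0=1\}$. A non-degenerate critical point there is
the unique maximum or the unique minimum on this convex hypersurface. Hence $M$ is tight
by Lemma \ref{lem:crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM-B}]
The implication (i) $\Longrightarrow$ (ii) is Corollary \ref{cor:even}. For the converse,
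recall that an indefinite unimodular form is determined by its rank, signature and parity
(see \cite[Chapter II]{M-H}). If $Q$ is odd, it is the form of $M_{p,q}$ for some
$p,q \geq 1$, and Theorem \ref{THM-A} applies. If $Q$ is even of signature zero, it is the
form of a connected sum of copies of $S^d \times S^d$, and Proposition \ref{prp:hebda}
applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM-C}]
A closed simply connected smooth $4$-manifold is spin if and only if its form is even. Let
$M_1$ and $M_2$ be two such manifolds, spin or not, with isomorphic forms. By Freedman
\cite{Freedman} they are homeomorphic. By Wall \cite{Wall}, $M_1 \cs k(S^2 \times S^2)$ and
$M_2 \cs k(S^2 \times S^2)$ are diffeomorphic for all large $k$.

Assertion (i) follows from Freedman's theorem and Theorem \ref{THM-B}. Let us prove (ii).
If \eqref{eq:cond} fails, then $M \cs k(S^2 \times S^2)$ has an even form of non-zero
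signature for every $k$, and Corollary \ref{cor:even} applies. Suppose that \eqref{eq:cond}
holds. The form of $M \cs (S^2 \times S^2)$ is indefinite. So it is the form of some
$M_{p,q}$ with $p,q \geq 1$, or of a connected sum of copies of $S^2 \times S^2$. We now use
Wall's theorem and the diffeomorphism
\begin{equation}
\CP \cs (S^2 \times S^2) \simeq 2\,\CP \cs \CPb
\end{equation}
(see \cite{G-S}). They show that for all large $k$ the manifold $M \cs k(S^2 \times S^2)$ is
diffeomorphic to one of the manifolds in Theorem \ref{THM-A} or in Proposition
\ref{prp:hebda}.
\end{proof}

\begin{rem}
For $d=4,8$, Corollary \ref{cor:even} and Theorem \ref{THM-B} hold also for immersions.
Indeed, in these cases $H^2(M;\Z)=0$, so every oriented plane bundle on $M$ is trivial. For
$d=2$ our proof of Corollary \ref{cor:even} uses the embedding.
\end{rem}

\section{Some examples}\label{sec:7}

In this section, we list some manifolds to which the preceding theorems apply.

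\begin{exm}
A smooth rational complex projective surface is diffeomorphic to $S^2 \times S^2$ or to
$\CP \cs k\,\CPb$ for some $k \geq 0$ (see \cite{G-S}). By Theorem \ref{THM-A} and
Propositions \ref{prp:plane} and \ref{prp:hebda}, every such surface has a smooth tight
embedding into $\R^7$. For example, the non-trivial $S^2$-bundle over $S^2$ is
$\CP \cs \CPb$, and it has an embedding on which every Morse height function has exactly four
critical points. For a smooth cubic surface $\CP \cs 6\,\CPb$ the corresponding number is
nine.
\end{exm}

\begin{exm}
Let $Y_n \subset {\mathbb C}P^3$ be a smooth surface of degree $n \geq 4$. It is simply
connected, its form is indefinite of signature $n(4-n^2)/3 \neq 0$, and it is spin exactly
when $n$ is even. By Theorem \ref{THM-C}, $Y_n$ is homeomorphic to a smooth tight submanifold
if and only if $n$ is odd. On the other hand, Mandelbaum-Moishezon \cite{M-M} proved that
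$Y_n \cs \CP$ is diffeomorphic to a connected sum of copies of $\CP$ and $\CPb$. So
$Y_n \cs \CP$ has a smooth tight embedding into $\R^7$ for every $n \geq 4$. In particular, for
the K3 surface $Y_4$ the manifold
\begin{equation}
Y_4 \cs \CP \simeq 4\,\CP \cs 19\,\CPb
\end{equation}
embeds tightly, whereas $Y_4 \cs k(S^2 \times S^2)$ does not for any $k \geq 0$.
\end{exm}

\begin{exm}
For $\F=\Hq$ and $\F=\Oc$, Theorem \ref{THM-A} and Proposition \ref{prp:plane} give substantial
tight $3$-connected $8$-manifolds in $\R^{13}$ and $7$-connected $16$-manifolds in $\R^{25}$
with any prescribed middle Betti number $b \geq 1$. For $b \geq 2$ the signature can be any of
the numbers $b-2,\,b-4,\dots,-(b-2)$.
\end{exm}

\end{document}
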